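# Probing two-body exceptional points in a dissipative Fermi gas at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how exceptional points of a few interacting atoms enter the Lindblad dynamics of an extended gas with single-particle loss. Ding and Yi found numerically that a two-body exceptional point can be read from the dynamics of three atoms. For their lattice model, we prove two results that hold for any atom number, with errors independent of the lattice size. First, for all couplings and initial states, the $n$-body non-Hermitian evolution equals a fixed linear combination of trace-preserving evolutions at $k+1$ fillings. The error is exponentially small in $k$ and uniform in time. Second, when larger clusters decay faster than pairs, there are exponentially localized observables that follow the two-body non-Hermitian Hamiltonian exactly, at every density and time. The exceptional point, which we obtain in closed form, then appears in ordinary pair correlations with no density shift. The condition for this holds at weak interaction, and a spin-independent loss enforces it at any interaction. An example shows that it cannot be dropped.

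## I. Introduction

Exceptional points, at which eigenvalues and eigenvectors coalesce, underlie much of non-Hermitian physics [1]. In cold atoms they are created by state-selective loss, and the associated parity-time (PT) transition has been observed in effectively non-interacting Fermi gases [2,3]. Interactions shift exceptional points and create new ones [4–8]. These effects are usually derived from a non-Hermitian Hamiltonian, which describes an open system only while no quantum jump occurs [9]. The probability of that event is exponentially small in the atom number.

A central question is therefore what survives in the full master equation. Torres showed that a Liouvillian without gain is triangular, so that its eigenvalues and eigenvectors can be built from those of the non-Hermitian Hamiltonian [10]. That construction gives no size-independent control of the eigenvectors, and hence none of what a local measurement sees. Exact closed equations are known for models with decoupled correlation hierarchies [11], and for Lindbladians engineered to embed a chosen non-Hermitian Hamiltonian [12]. Quasiparticle sectors have also been decoupled by truncated flow equations [13]. For an ordinary interacting gas with loss, Ding and Yi [14] simulated three fermions on eight sites and found that a pair correlation tracks a two-body exceptional point. They expected this to persist in many-body systems dominated by few-body correlations. To our knowledge, that expectation has not been proved.

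In this work, we make the expectation precise and prove it, uniformly in the system size. We first give a protocol that recovers the few-body non-Hermitian evolution for all parameters, including those of Ref. [14]. Its cost is that of shot noise, up to logarithms. We then formulate few-body dominance as a finite set of inequalities between few-body decay rates. Under these inequalities, the exceptional point of an isolated pair is exactly that of the gas at finite density. Both results rest on an estimate showing that $n$-body correlations decay at a rate proportional to $n$, however strong the interaction.

Section II introduces the model and its correlation hierarchy. In Sec. III, we locate the two-body exceptional point. In Sec. IV, we state and prove the many-body results, and we conclude in Sec. V.

## II. Lossy lattice gas and few-body non-Hermitian Hamiltonians

We consider two-component fermions on a ring with an even number $L\ge4$ of sites,

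$$
H=\sum_j\Big[-\frac t2\sum_\sigma(c^\dagger_{j+1,\sigma}c_{j\sigma}+\text{H.c.})+J(c^\dagger_{j\uparrow}c_{j\downarrow}+\text{H.c.})+U_sn_{j\uparrow}n_{j\downarrow}+U_p\sum_\sigma n_{j\sigma}n_{j+1,\sigma}\Big].\tag{1}
$$

Up to a constant per atom, this is the Hamiltonian of Ref. [14] in real space. The density matrix obeys

$$
\frac{d\rho}{d\tau}=\mathcal L\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+\sum_{j\sigma}\Gamma_\sigma c_{j\sigma}\rho c^\dagger_{j\sigma},\tag{2}
$$

where $H_{\rm eff}=H-\frac i2\sum_{j\sigma}\Gamma_\sigma n_{j\sigma}$, $\Gamma_\uparrow=\Gamma_0$ and $\Gamma_\downarrow=\Gamma_0+\Gamma$. We take $J,\Gamma>0$ and $\Gamma_0\ge0$, and write $\bar\gamma=\Gamma_0+\Gamma/2$. Reference [14] has $\Gamma_0=0$. The spin-independent loss $\Gamma_0$ adds a constant to $H_{\rm eff}$ at fixed atom number, so it moves no exceptional point.

Let $x=(j,\sigma)$ label a mode. On antisymmetric functions of $\mathbf x=(x_1,\dots,x_n)$, $H_{\rm eff}$ acts as

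$$
H_n=\sum_i\Big(K_i+J\sigma_i^x+\frac{i\Gamma}4\sigma_i^z-\frac{i\bar\gamma}2\Big)+\sum_{i<i'}v(x_i,x_{i'}),\tag{3}
$$

where $K_i$ is the hopping and

$$
v(x,x')=U_s\delta_{jj'}+\frac{U_p}2(1+\sigma^z\sigma'^z)\,\delta_{|j-j'|,1}.
$$

We write $S_n(\tau)=e^{-iH_n\tau}$. The no-jump evolution of an $n$-atom density matrix $X$ is $\mathcal S_n(\tau)X=S_n(\tau)XS_n^\dagger(\tau)$.

The quantities measured in the gas are

$$
G_n(\tau)=\mathrm{Tr}[\rho(\tau)\hat G_n],\qquad \hat G_n(\mathbf x,\mathbf y)=c_{\mathbf y}^\dagger c_{\mathbf x},\qquad c_{\mathbf x}=c_{x_n}\cdots c_{x_1}.
$$

Let $|X|$ denote the largest modulus of an entry of $X$, and set $\mu_n=|G_n|$. Since $G_n$ is positive, the maximum lies on the diagonal. Thus $\mu_n$ is the largest probability that $n$ given modes are all occupied, and $\mu_{n+1}\le\mu_n\le1$.

Commuting $c_{\mathbf x}$ through $H$ produces the Hermitian part of $H_n$ and a term $u_{\mathbf x}c_{\mathbf x}$. Here $u_{\mathbf x}=\sum_i\sum_zv(x_i,z)n_z$ is the potential of the remaining atoms. The adjoint dissipator multiplies an even, normal-ordered monomial by $-\frac12\sum\Gamma_\sigma$, summed over its factors. We obtain the hierarchy

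$$
\mathcal L^\dagger\hat G_n=-i(H_n\hat G_n-\hat G_nH_n^\dagger)-i\hat F_n,\qquad \hat F_n(\mathbf x,\mathbf y)=c_{\mathbf y}^\dagger(u_{\mathbf x}-u_{\mathbf y})c_{\mathbf x}.\tag{4}
$$

With $F_n=\mathrm{Tr}(\rho\hat F_n)$, it integrates to

$$
G_n(\tau)=\mathcal S_n(\tau)G_n(0)-i\int_0^\tau\mathcal S_n(\tau-s)F_n(s)\,ds,\qquad |F_n|\le D\mu_{n+1}.\tag{5}
$$

Throughout, $D$, $a$ and $b$ are positive constants that may change from line to line. They depend on the couplings, on $n$, and on the exponents in the bound concerned. They never depend on $L$, $\tau$ or the state.

## III. Non-Hermitian two-body pair state

The exceptional point probed in Ref. [14] lies at center-of-mass momentum $K_c=\pi$. There the two kinetic energies cancel, and the separation of the atoms is conserved. Only triplets on neighboring sites feel $U_p$. They are annihilated by $B_\nu=L^{-1/2}\sum_j(-1)^jP_{j\nu}$, where

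$$
P_{j,1}=c_{j+1,\uparrow}c_{j\uparrow},\qquad P_{j,0}=\frac{c_{j+1,\downarrow}c_{j\uparrow}+c_{j+1,\uparrow}c_{j\downarrow}}{\sqrt2},\qquad P_{j,-1}=c_{j+1,\downarrow}c_{j\downarrow}.
$$

The $B_\nu$ commute with the hopping, because same-site triplets vanish and the terms at separation two cancel in the alternating sum. On these three states $H_2=M-i\bar\gamma$, with

$$
M=\begin{pmatrix}U_p+i\Gamma/2&\sqrt2J&0\\ \sqrt2J&0&\sqrt2J\\0&\sqrt2J&U_p-i\Gamma/2\end{pmatrix}.\tag{6}
$$

This has the form of the two-particle non-Hermitian Bose–Hubbard dimer [4]. We take $U_p\ne0$ whenever $M$ is discussed.

Writing an eigenvalue as $U_p(1+\zeta)$, the secular equation becomes

$$
4J^2=f(\zeta)\equiv(1+\zeta)\Big(U_p^2\zeta+\frac{\Gamma^2}{4\zeta}\Big).
$$

The function $f$ decreases from $+\infty$ to $0$ on $(-\infty,-1]$ and is negative on $(-1,0)$. There is thus exactly one negative root. For $\zeta>0$, $f$ is strictly convex, exceeds $\Gamma^2/4$, and diverges at both ends. The other two roots therefore merge at its minimum $\zeta_c>0$, which gives

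$$
J_c=|U_p|(1+\zeta_c)\sqrt{\zeta_c/2}>\frac\Gamma4,\qquad \zeta_c^2(1+2\zeta_c)=\frac{\Gamma^2}{4U_p^2}.\tag{7}
$$

For weak interaction, $J_c\simeq\frac\Gamma4[1+\frac32(|U_p|/\Gamma)^{2/3}]$. For strong interaction, $J_c\simeq\frac12\sqrt{|U_p|\Gamma}$. The values $U_p=-0.2t$ and $\Gamma=0.1t$ of Ref. [14] give $J_c\approx0.078t$.

Since $M$ is tridiagonal with nonzero off-diagonal entries, its double eigenvalue has a single eigenvector. Let $\eta\ge0$ be the largest imaginary part of an eigenvalue of $M$. It is continuous in $J$ and vanishes exactly for $J\ge J_c$. At late times,

$$
\|e^{-iM\tau}\|^2\asymp\begin{cases}e^{2\eta\tau},&J<J_c,\\ \tau^2,&J=J_c,\\ 1,&J>J_c,\end{cases}\tag{8}
$$

where $\asymp$ means that the ratio stays between two positive constants. Exchanging $\uparrow$ and $\downarrow$ turns $M$ into $M^\dagger$, so $\|e^{iM\tau}\|=\|e^{-iM\tau}\|$.

In the gas, these states are probed by the pair structure factor $C_{\nu\nu'}=\mathrm{Tr}(\rho B_{\nu'}^\dagger B_\nu)$. It obeys the integral equation in Eq. (5), with $\mathcal S_2$ replaced by

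$$
\mathcal S_C(\tau)X=e^{-2\bar\gamma\tau}e^{-iM\tau}Xe^{iM^\dagger\tau}.
$$

Its source $F_C$ is the corresponding Fourier sum of $F_2$ over two bonds $j,j'$, with prefactor $1/L$. Whenever we consider $C$, we assume that $\rho(0)$ commutes with every site occupation $n_j=n_{j\uparrow}+n_{j\downarrow}$. We call such states *frozen*. They include insulators prepared in a deep lattice, with any spin state and any distribution of holes.

## IV. Probing non-Hermitian physics at finite density

### A. Results

We now show how $\mathcal S_n$ and $J_c$ can be obtained from Eq. (2). Define

$$
\Delta_\alpha=\frac\Gamma4\cosh\alpha-J\sinh\alpha,\qquad \epsilon_\alpha=\sqrt{\Delta_\alpha^2+U_p^2\sinh^2\!\alpha\,(1+\cosh\alpha)^2},\qquad \kappa=\bar\gamma-2\inf_{\alpha\ge0}\epsilon_\alpha.\tag{9}
$$

At $\alpha=0$, $\epsilon_\alpha$ equals $\Gamma/4$ and has slope $-J$. Hence $\kappa>\Gamma_0$ for all couplings. We fix any $\kappa'\in(0,\kappa)$.

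The first result uses *thinning*. Before the evolution, a short pulse of spin-independent loss keeps each atom with probability $p$. This channel multiplies a normal-ordered $m$-body monomial by $p^m$. We write $G_n(\tau;p)$ for the subsequent correlations.

**Result 1.** *For all couplings, all $\Gamma_0\ge0$ and all initial states,*

$$
|G_n(\tau)-\mathcal S_n(\tau)G_n(0)|\le D\,\mu_{n+1}(0)\,e^{-n\kappa'\tau}.\tag{10}
$$

*Moreover, let $k\ge n$ and $p_l=\sin^2\frac{(2l+1)\pi}{4k+4}$ for $l=0,\dots,k$. There are weights $w_l$, depending only on $n$ and $k$, with $\sum_l|w_l|\le Dk^{2n}\ln(k+1)$ and*

$$
\Big|\sum_lw_l\,G_n(\tau;p_l)-\mathcal S_n(\tau)G_n(0;1)\Big|\le De^{-ak}\quad\text{for all }\tau\ge0.\tag{11}
$$

*For frozen states, Eq. (11) also holds for $C$ and $\mathcal S_C$, with the $n=2$ weights.*

Equation (10) covers dilute gases, while Eq. (11) removes the collisions altogether. The real and imaginary parts of an entry of $\hat G_n$ are observables of norm at most one. Choosing $l$ with probability proportional to $|w_l|$ thus gives an estimator of variance at most $(\sum_l|w_l|)^2$. An accuracy $\delta$ requires $O(\ln\delta^{-1})$ fillings and $\delta^{-2}\,\mathrm{polylog}(\delta^{-1})$ runs, for any atom number. No run is discarded.

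The second result needs no extrapolation. Let $\gamma_m$ be the slowest decay rate of $m$ atoms,

$$
\gamma_m=\sup\Big\{\gamma:\ \sup_{L,\,\tau\ge0}e^{\gamma\tau}\|S_m(\tau)\|^2<\infty\Big\},
$$

with the operator norm taken on antisymmetric functions. We show below that $\gamma_m\ge m\kappa$, and that the fastest $n$-atom rate is $\lambda_n=2n\bar\gamma-\gamma_n$. Each of the following conditions therefore involves only finitely many $m$.

**Result 2.** *(a) Suppose that $\lambda_n<\gamma<\gamma_m$ for all $m>n$. Then there are operators $\hat{\mathcal G}_n(\mathbf x,\mathbf y)$, bounded uniformly in $L$, whose expectation values obey*

$$
\mathcal G_n(\tau)=\mathcal S_n(\tau)\,\mathcal G_n(0)\tag{12}
$$

*exactly, for every state and time. Each lies within $De^{-aR}$ in norm of an operator supported within distance $R$ of $\mathbf x$ and $\mathbf y$. The ordinary correlations satisfy*

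$$
|G_n(\tau)-\mathcal G_n(\tau)|\le D\,\mu_{n+1}(0)\,e^{-\gamma\tau}.\tag{13}
$$

*(b) Suppose that $2\bar\gamma+2\eta<\gamma<\gamma_m$ for all $m\ge3$. Then every frozen state has a matrix $\tilde C\ge0$ such that*

$$
|C(\tau)-\mathcal S_C(\tau)\tilde C|\le De^{-\gamma\tau}.\tag{14}
$$

*In particular, let each mode be occupied independently with probability $p$. For all but finitely many $p\in(0,1]$, and uniformly in sufficiently large $L$,*

$$
e^{2\bar\gamma\tau}\,\mathrm{Tr}\,C(\tau)\asymp\|e^{-iM\tau}\|^2\qquad(\tau\to\infty).\tag{15}
$$

By Eq. (8), the gas then changes from bounded to exponential behavior precisely at the two-body value $J_c$. The density affects the amplitude, but neither the exponent nor the transition point.

The conditions can be verified explicitly, for any $t$ and $U_s$:

- Condition (a) holds for all $J$ and $U_p$ if $\Gamma_0\ge n\Gamma$. Indeed, $\kappa>\Gamma_0$ then gives $(n+1)\kappa>2n\bar\gamma-n\kappa$.
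- Condition (b) holds for $J\ge J_c$ and all $U_p$ if $\Gamma_0\ge\Gamma$, since then $3\kappa>2\bar\gamma$.
- Condition (b) holds for $J\ge J_c$ with no added loss if $|U_p|\le\Gamma/120$. As $J>\Gamma/4$, some $\alpha\le\ln4$ has $\Delta_\alpha=\Gamma/16$. There $\sinh\alpha(1+\cosh\alpha)<6$, so $\epsilon_\alpha^2<\Gamma^2(16^{-2}+20^{-2})<(\Gamma/12)^2$. Again $3\kappa>2\bar\gamma$.

By continuity of $\epsilon_\alpha$ and $\eta$ in $J$, the last two cases extend to an interval below $J_c$. They thus cover both sides of the transition.

### B. Decay of $n$-body correlations

The basic estimate is

$$
\mu_n(\tau)\le De^{-n\kappa'\tau}\mu_n(0),\qquad\gamma_n\ge n\kappa.\tag{16}
$$

It is not immediate, since $\uparrow$ atoms are lossless for $\Gamma_0=0$ and interactions detune their conversion to $\downarrow$. We use a tilted norm in spin space, as in hypocoercivity [15], together with exponential weights in position [16].

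Set $\Phi(\mathbf x)=c_{\mathbf x}\rho^{1/2}$, with the inner product $\langle\Phi,\Phi'\rangle=\sum_{\mathbf x}\mathrm{Tr}\,\Phi(\mathbf x)^\dagger\Phi'(\mathbf x)$. Let $\mathcal H=H_n+u$, where $u$ multiplies $\Phi(\mathbf x)$ from the left by $u_{\mathbf x}$. For a Hermitian $n$-body matrix $W$, we have $\mathrm{Tr}(WG_n)=\langle\Phi,W\Phi\rangle$, and Eq. (4) reads

$$
\frac d{d\tau}\mathrm{Tr}(WG_n)=2\,\mathrm{Im}\langle\Phi,W\mathcal H\Phi\rangle.
$$

The collision term has thus become a bounded, operator-valued potential. We choose $W=Q^\dagger Q$, with

$$
Q=\prod_ie^{-\beta d(j_i,j_i^0)}e^{\alpha\sigma_i^y/2}.
$$

Here $d$ is the distance on the ring, and the centers $j_i^0$ are arbitrary. For $\Psi=Q\Phi$, the derivative equals $2\,\mathrm{Im}\langle\Psi,Q\mathcal HQ^{-1}\Psi\rangle$.

Conjugation by $Q$ sends

$$
\sigma^z\to\sigma^z\cosh\alpha+i\sigma^x\sinh\alpha,\qquad \sigma^x\to\sigma^x\cosh\alpha-i\sigma^z\sinh\alpha.
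$$

It leaves the spin-independent interactions unchanged. Each hopping term acquires an anti-Hermitian part of norm at most $|t|\sinh\beta$. The rest of the anti-Hermitian part is $i(-n\bar\gamma/2+\sum_iT_i)$, where

$$
T_i=\Delta_\alpha\sigma_i^z+\sigma_i^xY_i,\qquad Y_i=\frac{U_p}2\sinh\alpha\sum_\pm\Big(Z_{j_i\pm1}+\cosh\alpha\sum_{i'}\delta_{j_{i'},j_i\pm1}\,\sigma^z_{i'}\Big).
$$

The operator $Z_j=n_{j\uparrow}-n_{j\downarrow}$ acts on the remaining atoms and has norm one.

Now fix the positions $j_1,\dots,j_n$. By antisymmetry, each of the sites $j_i\pm1$ holds at most two of the $n$ atoms, and two such atoms form a singlet. This property is preserved by $Q$ and by $T_i$. On this subspace, the sum over $i'$ has norm at most one, so $\|Y_i\|\le|U_p|\sinh\alpha(1+\cosh\alpha)$. Since $Y_i$ commutes with spin $i$, we have $T_i^2=\Delta_\alpha^2+Y_i^2\le\epsilon_\alpha^2$. It follows that

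$$
\frac d{d\tau}\mathrm{Tr}(WG_n)\le-n\,(\bar\gamma-2\epsilon_\alpha-2|t|\sinh\beta)\,\mathrm{Tr}(WG_n).
$$

Choose $\alpha$ and $\beta>0$ so that the bracket is at least $\kappa'$. Initially, $\mathrm{Tr}(WG_n)\le(2e^\alpha\coth\beta)^n\mu_n(0)$. With the centers at the positions of $\mathbf x$, we also have $G_n(\mathbf x,\mathbf x)\le e^{n\alpha}\mathrm{Tr}(WG_n)$ at all times. This proves the first part of Eq. (16).

The same computation applies to an $n$-atom wave function, with $u=0$ and $\beta=0$. It gives $\|S_n(\tau)\|^2\le e^{2n\alpha}e^{-n(\bar\gamma-2\epsilon_\alpha)\tau}$, which proves the second part.

### C. Locality

We need three bounds of the Lieb–Robinson type [17], which are short enough to derive here.

*Few-body propagation.* The matrix $H_m$ has bounded absolute row sums and moves an atom by at most one site. By the exponential series, the entries of $S_m(\pm\tau)$ farther than $R$ from the diagonal have absolute row sum at most $e^{b\tau-R}$. Split an antisymmetric $\psi$ into its part within distance $R$ of a permutation of $\mathbf x$, and the rest. Then

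$$
|(S_m\psi)(\mathbf x)|\le\big[D(R+1)^{m/2}\|S_m\|+e^{b\tau-R}\big]\max|\psi|.
$$

A global spin flip turns $H_m+im\bar\gamma/2$ into its adjoint, so $\|S_m(-\tau)\|=e^{m\bar\gamma\tau}\|S_m(\tau)\|$. We take $R$ to be a large multiple of $\tau$, and apply the bound to the columns and then the rows of $X$. For $X$ antisymmetric in each set of indices, this gives

$$
|\mathcal S_m(\tau)X|\le De^{-\gamma'\tau}|X|,\qquad|\mathcal S_m(-\tau)X|\le De^{\lambda'\tau}|X|\tag{17}
$$

for any $\gamma'<\gamma_m$ and $\lambda'>\lambda_m$.

*Many-body propagation.* Let $O$ be an even operator on a set $\Omega$ containing a bounded number of sites. Let $\mathcal L_R^\dagger$ contain the terms of $\mathcal L^\dagger$ that lie within distance $R$ of $\Omega$, and put $O_R(\tau)=e^{\tau\mathcal L_R^\dagger}O$.

For $R\ge2$, the terms of $\mathcal L_R^\dagger-\mathcal L_{R-1}^\dagger$ have bounded total norm and annihilate $O_{R-2}$. The differences $\delta_R=O_R-O_{R-1}$ therefore obey

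$$
\frac{d\delta_R}{d\tau}=\mathcal L_R^\dagger\delta_R+(\mathcal L_R^\dagger-\mathcal L_{R-1}^\dagger)\delta_{R-1}.
$$

Each $e^{\tau\mathcal L_R^\dagger}$ is a contraction, and $\|\delta_1\|\le b\tau\|O\|$. Induction gives $\|\delta_R\|\le\|O\|(b\tau)^R/R!$. Summing the tail,

$$
\|e^{\tau\mathcal L^\dagger}O-O_R(\tau)\|\le\|O\|e^{b\tau-R}.\tag{18}
$$

*Frozen states.* Let $O$ be a term of $C$ or $F_C$ whose two bonds are a distance $r$ apart. For $r>2R+4$, the truncated dynamics acts on two disconnected intervals. Then $O_R(\tau)$, like $O$, changes the atom number of one interval by two. Its expectation in a frozen state vanishes, so Eq. (18) yields

$$
|\mathrm{Tr}[\rho(\tau)O]|\le De^{b\tau-r/2}.\tag{19}
$$

### D. Extrapolation in the filling

We now prove Result 1. Inserting Eqs. (16) and (17) into Eq. (5) bounds the integral by

$$
D\mu_{n+1}(0)\int_0^\tau e^{-n\kappa'(\tau-s)}e^{-(n+1)\kappa's}\,ds,
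$$

which gives Eq. (10).

Let $g(p)$ be an entry of $G_n(\tau;p)$. On a finite ring it is a polynomial in $p$. By Eq. (10), its $p^n$ coefficient $\Lambda g=g^{(n)}(0)/n!$ is the corresponding entry of $\mathcal S_n(\tau)G_n(0;1)$. We extract this coefficient by extrapolation, in analogy with virial expansions [18] and zero-noise extrapolation [19].

The degree of $g$ grows with $L$, but $g$ has good approximations of low degree. The truncated operator $O_R(\tau)$ conserves the atom number and involves at most $4n(2R+1)$ modes. Its expectation in the thinned state is a polynomial of at most that degree. For $\tau\le R/2b$, this polynomial approximates $g$ within $e^{-R/2}$, by Eq. (18). For $\tau>R/2b$, the zero polynomial approximates $g$ within $De^{-n\kappa'R/2b}$, by Eq. (16). Hence, at every time, there are polynomials $q_k$ of degree at most $k$ with

$$
\max_{0\le p\le1}|g-q_k|\le De^{-ak}.\tag{20}
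$$

The same holds for entries of $C$. By Eqs. (16) and (19), a term at separation $r$ is bounded by $D\min(e^{-2\kappa'\tau},e^{b\tau-r/2})\le De^{-ar}$. We drop the terms with $r>R$ and approximate the others as above.

Markov's inequality [20] states that $\max|q'|\le2k^2\max|q|$ on $[0,1]$ for polynomials of degree at most $k$. Therefore $|\Lambda q|\le(2k^2)^n\max|q|$. Applied to the telescoping series $g-q_k=\sum_{k'\ge k}(q_{k'+1}-q_{k'})$, it gives $|\Lambda(g-q_k)|\le De^{-ak}$.

Let $I_kg$ be the polynomial interpolating $g$ at the Chebyshev nodes $p_l$, and define the weights by $\Lambda I_kg=\sum_lw_lg(p_l)$. The Lebesgue constant of these nodes is at most $1+\frac2\pi\ln(k+1)$ [21]. With Markov's inequality, this gives the stated bound on $\sum_l|w_l|$. Finally,

$$
\Lambda g-\Lambda I_kg=\Lambda(g-q_k)-\Lambda I_k(g-q_k),
$$

and both terms are exponentially small in $k$. This proves Eq. (11).

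### E. Exact non-Hermitian evolution

To prove Result 2, we first sharpen Eq. (16). Let $\gamma<\gamma'<\min_{m>n}\gamma_m$, and choose $m_0>n$ with $m_0\kappa>\gamma$. By Eq. (16), $\mu_{m_0}(\tau)\le De^{-\gamma\tau}\mu_{m_0}(0)$. For $n<m<m_0$, Eqs. (5) and (17) give

$$
\mu_m(\tau)\le De^{-\gamma'\tau}\mu_m(0)+D\int_0^\tau e^{-\gamma'(\tau-s)}\mu_{m+1}(s)\,ds.
$$

Descending from $m_0$ in finitely many steps, we find for every state

$$
\mu_{n+1}(\tau)\le De^{-\gamma\tau}\mu_{n+1}(0).\tag{21}
$$

*Part (a).* We follow the classical construction that linearizes a flow near an attracting fixed point [22], which here is the vacuum. Define

$$
\hat{\mathcal G}_n=\lim_{s\to\infty}\mathcal S_n(-s)\,e^{s\mathcal L^\dagger}\hat G_n=\hat G_n-i\int_0^\infty\mathcal S_n(-s)\,e^{s\mathcal L^\dagger}\hat F_n\,ds.\tag{22}
$$

The second form follows by differentiating in $s$ and using Eq. (4).

Take $\lambda_n<\lambda'<\gamma$. By Eqs. (17) and (21), the expectation of the integrand in any state is at most $De^{-(\gamma-\lambda')s}\mu_{n+1}$, with $\mu_{n+1}$ evaluated in that state. The norm of an operator is at most twice the largest modulus of its expectation values. The integral thus converges in norm, uniformly in $L$.

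Shifting $s$ in the limit gives $e^{\tau\mathcal L^\dagger}\hat{\mathcal G}_n=\mathcal S_n(\tau)\hat{\mathcal G}_n$, which is Eq. (12). Evaluating the integral in the state $\rho(\tau)$ gives $|G_n-\mathcal G_n|\le D\mu_{n+1}(\tau)$. Equation (13) then follows from Eq. (21).

For localization, cut the integral at $s=\xi R$, which costs $De^{-(\gamma-\lambda')\xi R}$. In the remainder, truncate both $\mathcal S_n(-s)$ and $e^{s\mathcal L^\dagger}$ at distance $R/2-1$. By Sec. IV C, this costs $De^{b\xi R-R/2}$. Both errors are exponentially small in $R$ for a small fixed $\xi$.

*Part (b).* A term of $F_C$ at separation $r$ is bounded both by $D\mu_3(\tau)$ and by Eq. (19). For any $\theta\in(0,1)$, it is therefore at most $D\mu_3(\tau)^\theta e^{(1-\theta)(b\tau-r/2)}$. We sum over $r$, use Eq. (21) with a rate slightly above $\gamma$, and take $\theta>2/3$ close enough to one. This gives

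$$
|F_C(\tau)|\le D\mu_3(0)^\theta e^{-\gamma\tau}.
$$

The map $\mathcal S_C(-s)$ grows at most as $(1+s)^2e^{(2\bar\gamma+2\eta)s}$. Hence

$$
\tilde C=\lim_{s\to\infty}\mathcal S_C(-s)C(s)=C(0)-i\int_0^\infty\mathcal S_C(-s)F_C(s)\,ds\tag{23}
$$

converges exponentially, and $\tilde C\ge0$ as a limit of positive matrices. The identity

$$
C(\tau)-\mathcal S_C(\tau)\tilde C=i\int_\tau^\infty\mathcal S_C(\tau-s)F_C(s)\,ds
$$

proves Eq. (14).

It remains to show that the amplitude $\tilde C$ does not hide the exceptional point. For independently filled modes, $C(0)=p^2\mathbb 1$ and $\mu_3(0)=p^3$. Thus $\tilde C=p^2\mathbb 1+O(p^{3\theta})$ is positive definite at small $p$, uniformly in $L$.

Next, approximate $\tilde C$ by $\mathcal S_C(-s)C(s)$ at $s=\xi R$. In $C(s)$, drop separations above $R$ using Eq. (19), and truncate the other terms using Eq. (18). For small $\xi$, the total error is $De^{-aR}$. The approximation is a polynomial in $p$ of degree $O(R)$. It is independent of $L$ once $L$ exceeds a fixed multiple of $R$.

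It follows that $\tilde C$ converges as $L\to\infty$, and that its limit has polynomial approximations on $[0,1]$ with errors exponentially small in the degree. By Bernstein's theorem [21], such a function is analytic in a neighborhood of $[0,1]$. Its determinant is nonzero at small $p>0$, and so has finitely many zeros in $[0,1]$.

At every other $p$, $\tilde C$ lies between two positive multiples of $\mathbb 1$ for large $L$. Then $\mathrm{Tr}(e^{-iM\tau}\tilde Ce^{iM^\dagger\tau})\asymp\|e^{-iM\tau}\|^2$, and the remainder in Eq. (14) is negligible because $\gamma>2\bar\gamma$. This proves Eq. (15).

### F. Failure for long-lived clusters

Some condition on larger clusters is necessary. Take $t=\Gamma_0=0$, $J=J_c$, $L\ge6$ and $|U_p|\gg\Gamma$, with independently filled modes and any $0<p<1$. Consider three adjacent singly occupied sites, flanked by empty ones. Each spin configuration of this isolated cluster has probability $p^3(1-p)^7$.

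The configurations $\uparrow\uparrow\uparrow$ and $\downarrow\downarrow\downarrow$ have interaction energy $2U_p$, while the other six have $U_p$ or $0$. We eliminate those six at energies $2U_p+O(\Gamma)$, using $J_c^2\simeq|U_p|\Gamma/4$. The resulting Schur complement is

$$
2U_p+\frac{5J_c^2}{2U_p}+\begin{pmatrix}0&0\\0&-3i\Gamma/2\end{pmatrix}+O(\Gamma^{3/2}|U_p|^{-1/2}).
$$

One eigenstate of the cluster therefore has a decay rate $\gamma_{\rm cl}$ with $\gamma_{\rm cl}/\Gamma\to0$ as $|U_p|/\Gamma\to\infty$.

At $t=0$, only the nonnegative terms with $j=j'$ contribute to $\mathrm{Tr}\,C$. For three spins, the triplet projectors on the two bonds sum to at least $1/2$. Keeping only the clusters that have lost no atom, we obtain

$$
\mathrm{Tr}\,C(\tau)\ge\tfrac12\,p^3(1-p)^7e^{-\gamma_{\rm cl}\tau}.
$$

This eventually exceeds the two-body law $\tau^2e^{-\Gamma\tau}$ by an exponential factor, however dilute the gas. Equation (15) thus fails in this regime. Result 1 still applies, and adding $\Gamma_0\ge\Gamma$ restores Eq. (15).

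## V. Summary and Discussion

We have shown that few-body non-Hermitian dynamics can be probed in a lossy, interacting Fermi gas of any size without postselection. For all parameters, extrapolation in the filling recovers the dynamics with an exponentially small error, uniformly in time. When larger clusters decay faster, localized observables follow it exactly at every density, and the pair structure factor has its transition at the two-body value in Eq. (7). This extends the three-atom observation of Ding and Yi [14] to the thermodynamic limit, and gives their condition of few-body dominance a precise form.

Our constants are not optimized. In particular, we have not determined whether the condition of Result 2 holds at the parameters of Ref. [14] without added loss. There, only Result 1 is established. Equation (7) is the threshold of the $K_c=\pi$ sector, and we make no claim that other sectors have real spectra above it. Results 1 and 2(a), however, apply to the full propagator $S_n$, and so include the exceptional points of every sector and of any fixed number of atoms.
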